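# How Much Does Wiener Phase Noise Cost a Continuous-Time Gaussian Channel?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the capacity of the continuous-time Gaussian channel with Wiener phase noise unknown to both ends. For rectangular pulses, recursive training, in which decoded symbols serve as pilots, is asymptotically optimal and yields the high-SNR capacity up to a vanishing term. We then find the capacity to within a universal constant for every power, linewidth and oversampling factor. For strictly band-limited inputs we also find the capacity to within a universal constant, and show that phase noise does not reduce the pre-log.

## I. Introduction

The phase of a free-running oscillator wanders like a Brownian motion. With one phase sample per symbol, capacity grows only as $\frac12\log P$ at signal-to-noise ratio (SNR) $P$ [2]. A receiver that samples faster can track the phase within a symbol, and for rectangular pulses the pre-log then rises to $3/4$ [3]–[5]. To our knowledge, three questions have remained open. The capacity of the waveform channel is not known beyond its pre-log. When the linewidth and the sampling rate grow with $P$, the known bounds meet in only part of the parameter range. Under a bandwidth constraint, even the pre-log is unknown.

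We approach the first two questions through the recursive training scheme that Zhang and Laneman [1] analyzed for Rayleigh fading at low SNR. Sub-channels are decoded in turn, each decision becomes a pilot, and the rate is governed by a steady-state prediction error. Here the first sub-channel is the signal envelope, which needs no phase reference, and the later ones are the symbol phases.

Let $\sigma^2$ be the phase variance accumulated per unit time. Our first result is that, for rectangular pulses,
$$C=\tfrac34\log(2P)-\tfrac12\log\sigma-\tfrac14+\log\Lambda+o(1)\quad\text{as }P\to\infty,$$
where $\Lambda$ is the top eigenvalue of an explicit integral operator. The second gives the capacity with $L$ samples per symbol to within a constant independent of $P$, $\sigma$ and $L$. The third is that inputs of bandwidth $W$ have capacity
$$W\log\Big(1+\frac{P^2}{W(P+\sigma^2)}\Big)$$
to within a universal multiple of $W$.

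Section II sets up the model and the scheme. Sections III, IV and V prove the three results, and Section VI concludes. Information is measured in nats. The letter $c$ denotes a universal positive constant that may change from line to line.

## II. Channel Model, Recursive Training Scheme, and Prediction Error

On the time interval $[0,n)$ the receiver observes
$$Y(f)=\int f(t)\,x(t)e^{i\Theta(t)}\,d\nu(t)+Z(f),\qquad f\in L^2(\nu).\tag{1}$$
Here $\Theta(t)=\Theta(0)+\sigma B(t)$, with $\sigma>0$, $B$ a standard Brownian motion and $\Theta(0)$ uniform on $[0,2\pi)$. The noise $Z$ is circular complex white Gaussian with $\mathbb E|Z(f)|^2=\int|f|^2d\nu$. The measure $\nu$ depends on an oversampling factor $L$:

- For $L=\infty$, $\nu$ is Lebesgue measure, and (1) is the waveform channel.
- For integer $L$, $\nu$ has mass $1/L$ at each time $(j+\frac12)/L$. Up to normalization, this is the oversampled model of [3], [5].

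We consider two classes of inputs:

- *Rectangular pulses:* $x(t)=X_k=R_ke^{i\Phi_k}$ on $[k,k+1)$, with $\mathbb E\sum_{k<n}R_k^2\le nP$. The capacity is denoted $C_L$.
- *Band-limited inputs:* $L=\infty$, $x$ has spectrum in $[-\frac12,\frac12]$, and $\int_{\mathbb R}|x|^2\le nP$. The capacity is denoted $C_{\rm BL}$.

Capacity means $\limsup_n\frac1n\sup I(X;Y)$. Our lower bounds also hold for the limit inferior.

For rectangular pulses, let $X'$ be $X$ rotated by independent uniform phases $U_k$. Then $I(X';Y')\ge I(X';Y'|U)=I(X;Y)$ (cf. [6]). We may therefore take the $\Phi_k$ i.i.d. uniform and independent of $R$. Recursive training corresponds to the chain rule
$$I(X;Y)=I(R;Y)+\sum_k I(\Phi_k;Y|R,\Phi_0,\dots,\Phi_{k-1}).\tag{2}$$

The envelope is decoded first, by measuring energy in short slots as in [3], [7]. For an interval $A$ with $\nu(A)=\tau$, put
$$T=|Y(1_A)/\tau|^2-\frac1\tau,\qquad G=\frac1\tau\int_Axe^{i\Theta}d\nu,\qquad g=\frac1\tau\int_Ae^{i\Theta}d\nu .$$
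Given $x$, disjoint slots give independent values of $T$, because $\Theta$ has independent increments and $Z$ is circular. Moreover,
$$\mathbb ET=\mathbb E|G|^2,\qquad \operatorname{Var}T=\operatorname{Var}|G|^2+2\,\mathbb E|G|^2/\tau+1/\tau^2.\tag{3}$$
Let $d\le\tau$ be the diameter of the support of $\nu$ in $A$. Since $1-|g|^2$ is an average of terms $1-\cos(\Theta(t)-\Theta(s))$,
$$a:=\mathbb E|g|^2\ge1-\sigma^2d/2,\qquad \operatorname{Var}|g|^2\le\sigma^4d^2 .$$
Let $T_k$ be the average of $T/a$ over $M$ congruent disjoint slots in symbol $k$. Then
$$\mathbb E[(T_k-r^2)^2|R_k=r]\le\frac{r^4\sigma^4d^2+2r^2/\tau+1/\tau^2}{a^2M}.\tag{4}$$
The Cauchy–Schlömilch substitution gives $\int_0^\infty e^{-(r-T/r)^2/4\gamma}dr\le\sqrt{\pi\gamma}$ for all real $T$. Using the normalized integrand as a test density for $R_k$ given $T_k$, we obtain
$$I(R;Y)\ge h(R)-\sum_k\tfrac12\log(\pi e\gamma_k),\qquad \gamma_k=\mathbb E\frac{(T_k-R_k^2)^2}{2R_k^2}.\tag{5}$$

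The phases are decoded next. Let $w\ge0$ be a window on $[0,1)$ with $\int w\,d\nu=1$, which may depend on the amplitude of the symbol to which it is applied. Correlating the output with $w(k-t)$ and dividing by the decoded symbol $X_{k-1}$ gives a prediction $e^{i\Theta(k)}z^-$. Correlating with $w(t-k)$ and dividing by $R_k$ gives $e^{i(\Theta(k)+\Phi_k)}z^+$. Given $R$, the variables $z^\pm$ are independent and distributed as
$$z=\int w(t)e^{i\sigma B(t)}d\nu(t)+Z(w)/r,\tag{6}$$
with $r=R_{k-1}$ and $r=R_k$, respectively.

Define the prediction error $\varepsilon(r)=\mathbb E(\arg z)^2$. As $\arg z$ is symmetric, the resulting estimate of $\Phi_k$ has error variance $\varepsilon(R_{k-1})+\varepsilon(R_k)$. The Gaussian bound on entropy gives, for $k\ge1$,
$$I(\Phi_k;Y|R,\Phi_0,\dots,\Phi_{k-1})\ge\tfrac12\,\mathbb E\log\frac{2\pi/e}{\varepsilon(R_{k-1})+\varepsilon(R_k)}.\tag{7}$$

## III. Asymptotic Capacity at High SNR

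Let $H(s,s')=ss'/(s+s')$, with $H(0,0)=0$. Let $\Lambda$ be the norm of the operator on $L^2(0,\infty)$ with kernel
$$\mathcal K(s,s')=\sqrt{H(s,s')}\;e^{-3(s^2+s'^2)/8}.$$

**Theorem III.1.** *For fixed $\sigma$, as $P\to\infty$,*
$$C_\infty=\tfrac34\log(2P)-\tfrac12\log\sigma-\tfrac14+\log\Lambda+o(1).$$

The converse uses the following bound, valid for every $L$. Write $\Delta_k=\Phi_k-\Phi_{k-1}$ modulo $2\pi$, with $\Delta_0=\Phi_0$.

**Lemma III.2.** *Fix $R$ and all differences except $\Delta_k$, where $k\ge1$. Let $\chi$ be Lipschitz, equal to $0$ for $t\le k-1$ and to $1$ for $t\ge k+1$. Put*
$$J=\sigma^{-2}\int\chi'^2dt+2\int|x|^2(\chi-1_{t\ge k})^2d\nu.$$
*Then, for $0<\omega\le1$,*
$$I(\Delta_k;Y)\le\tfrac12\log\Big[\frac{2\pi}e\Big(J+\frac2\omega\Big)\Big]+\omega.\tag{8}$$
*If instead all phases except $\Phi_k$ are fixed, $I(\Phi_k;Y)$ obeys (8) with $J=2R_k^2$.*

*Proof:* Let $p_\theta$ be the density of $Y$ relative to pure noise when $\Delta_k=\theta$. It is positive and smooth in $\theta$.

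Increasing $\theta$ by $h$ is equivalent to adding $h\chi$ to $\Theta$ and multiplying $x$ by $e^{ih(1_{t\ge k}-\chi)}$. The Cameron–Martin formula, applied to the joint law of the phase path and the output, gives $D(p_\theta\|p_{\theta+h})\le Jh^2/2$. In the second case this holds directly, by revealing $\Theta$.

Write this divergence as the mean of the nonnegative quantity $\ell-1-\log\ell$, where $\ell=p_{\theta+h}/p_\theta$. Fatou's lemma then bounds the Fisher information of the family by $J$. Hence the posterior density $q$ on the circle has $F=\int q'^2/q$ with $\mathbb EF\le J$.

We now transfer $q$ to the real line. Let $\beta$ be a cutoff with $\sum_j\beta(t+2\pi j)=1$ and $\sin^2$ ramps of width $\omega$, translated by a uniform random amount. Then $q\beta$ is a probability density on $\mathbb R$. Averaged over the translation, its entropy is at most $h(q)+\omega$, and its Fisher information is $F+\pi/(2\omega)$. The cross term vanishes because $\sum_j\beta'(t+2\pi j)=0$.

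Stam's inequality [8] states that a density on $\mathbb R$ with Fisher information $F$ has entropy at least $\frac12\log(2\pi e/F)$. With Jensen's inequality it gives
$$\mathbb E\,h(q)\ge\tfrac12\log\frac{2\pi e}{J+2/\omega}-\omega.$$
Subtracting from $\log2\pi$ proves (8). **Q.E.D.**

*Proof of Theorem III.1:* We begin with achievability. Restrict $\mathcal K$ to $[1/b,b]$, and let $\Lambda_b$ and $\psi>0$ be its top eigenvalue and eigenfunction. Then $\Lambda_b\to\Lambda$ as $b\to\infty$. The stationary Markov chain with transition density $\mathcal K(s,s')\psi(s')/(\Lambda_b\psi(s))$ satisfies
$$h(s_1|s_0)+\tfrac12\mathbb E\log H(s_0,s_1)=\log\Lambda_b+\tfrac34m,\qquad m=\mathbb Es_0^2.$$
Rescaling the chain to unit second moment subtracts $\frac34\log m$. Since $m-\log m\ge1$, the rescaled chain attains at least $\log\Lambda_b+\frac34$. We transmit $R_k=\sqrt P\,s_k$ using this chain, so all amplitudes are of order $\sqrt P$.

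For the envelope, take $M=1/\tau=\lceil\sqrt P\rceil$. Then (4) gives $\gamma_k\le1+o(1)$.

For the phases, take $w(t)\propto e^{-\kappa t}$ with $\kappa=\sqrt2\,\sigma r$. From (6), $\mathbb E|z-1|^4=O(\kappa^{-2})$. Using $|\arg z-\operatorname{Im}z|\le c|z-1|^2$ and $|\sin y-y|\le y^2$, we find
$$\varepsilon(r)=\frac{\sigma^2}{2\kappa}+\frac{\kappa}{4r^2}+O(\kappa^{-3/2})=\frac{\sigma}{\sqrt2\,r}\,(1+o(1)).$$
This is the steady-state Kalman error for a pilot of amplitude $r$. By (2), (5) and (7),
$$C_\infty\ge\tfrac34\log(2P)-\tfrac12\log\sigma-1+h(s_1|s_0)+\tfrac12\mathbb E\log H(s_0,s_1)-o(1).$$
Letting $b\to\infty$ proves the lower bound.

For the converse, revealing $\Phi$ and $\Theta$ gives
$$I(R;Y)\le I(R;R+N)=h(R+N)-\tfrac n2\log(\pi e),\tag{9}$$
where the $N_k$ are i.i.d. real Gaussian with variance $\frac12$. The differences $\Delta_k$ are independent, so
$$I(\Phi;Y|R)\le\sum_{k\ge1}I(\Delta_k;Y|R,(\Delta_l)_{l\ne k}).\tag{10}$$
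The term $k=0$ is absent because $\Theta(0)$ is uniform.

We apply Lemma III.2. For $0\le t\le1$, let $\chi(k-t)$ and $1-\chi(k+t)$ be multiples of $\sinh(\kappa(1-t))/\sinh\kappa$, with coefficients summing to one. On each side $\kappa=\sqrt2\sigma r$ for the amplitude $r$ on that side, and the profile is linear if $r=0$. A side with coefficient $\alpha$ contributes
$$\alpha^2\kappa\coth\kappa/\sigma^2\le\alpha^2(1+\kappa)/\sigma^2$$
to $J$. Optimizing the coefficients gives
$$J_k\le\frac{\sqrt2}\sigma\,H\Big(R_{k-1}+\frac1{\sqrt2\sigma},\;R_k+\frac1{\sqrt2\sigma}\Big).$$

Put $u_k=(R_k+N_k)/\sqrt P$. The function $H$ is homogeneous of degree one, and it is increasing and 1-Lipschitz in each argument. Also $R_k\le\sqrt P\,u_k^++|N_k|$, and $\log(H+y)\le\log(H+\epsilon)+y/\epsilon$ for $y\ge0$. Hence, for fixed $\epsilon,\omega>0$ and uniformly over input laws,
$$\mathbb E\log\Big(J_k+\frac2\omega\Big)\le\log\frac{\sqrt{2P}}\sigma+\mathbb E\log\big(H(u_{k-1}^+,u_k^+)+\epsilon\big)+O(P^{-1/2}).$$

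Let $\Lambda^\epsilon$ be the norm on $L^2(\mathbb R)$ of the kernel $(H(u^+,u'^+)+\epsilon)^{1/2}e^{-3(u^2+u'^2)/8}$. Gibbs' inequality gives
$$h(u)+\tfrac12\sum_{k\ge1}\mathbb E\log\big(H(u_{k-1}^+,u_k^+)+\epsilon\big)\le\tfrac34\mathbb E\|u\|^2+(n-1)\log\Lambda^\epsilon+c.$$
Since $\mathbb E\|u\|^2\le n(1+1/(2P))$, combining this with (8)–(10) yields
$$C_\infty\le\tfrac34\log(2P)-\tfrac12\log\sigma-\tfrac14+\log\Lambda^\epsilon+\omega+o(1).$$
As $\epsilon\to0$ the kernels converge in Hilbert–Schmidt norm, so $\Lambda^\epsilon\to\Lambda$. Letting $\omega\to0$ completes the proof. **Q.E.D.**

### A. Comparison with Earlier Bounds

The pre-log $3/4$ was shown to be achievable in [3] for the sampled model and in [4] for the waveform channel. Both works separate amplitude from phase and use the preceding symbol as a phase reference. Barletta and Rini [5] introduced a Fisher-information converse, and Lemma III.2 follows that idea.

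The constant term requires two further ingredients. The prediction errors on both sides of a symbol boundary must be counted exactly. These errors couple adjacent amplitudes, which leads to a Markov input and to the eigenvalue $\Lambda$.

### B. Evaluating the Constant

With $\varphi(s)=s^{1/4}e^{-3s^2/8}$ and $y=\log(s/s')$, the kernel equals $\varphi(s)\varphi(s')/\sqrt{2\cosh(y/2)}$. Thus $\Lambda\le\|\varphi\|^2/\sqrt2<0.538$.

For a lower bound, use $\varphi$ as a test function. Under the density proportional to $\varphi^2$, the variable $s^2$ is gamma distributed with shape $3/4$, so $\mathbb Ey^2<1.271$. The bound $\cosh(y/2)\le e^{y^2/8}$ and Jensen's inequality give $\Lambda>0.496$. The limit of $C_\infty-\frac34\log P+\frac12\log\sigma$ therefore lies between $-0.44$ and $-0.34$.

## IV. Capacity at Every Linewidth and Sampling Rate

Define
$$K=\min\{L,\sigma^2\},\qquad S=\frac{P^2}{P+K},\qquad v=\frac1P+\frac\sigma{\sqrt P}+\frac{\sigma^2}L.$$
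Up to constant factors, $S$ is the effective SNR of the envelope and $v$ is the phase prediction error.

**Theorem IV.1.** *For all $P,\sigma>0$ and $L\in\{1,2,\dots,\infty\}$,*
$$\Big|C_L-\tfrac12\log(1+S)-\tfrac12\log(1+1/v)\Big|\le c.$$

When $K>P$, revealing $\Theta$ gives away too much. The next lemma replaces that step. Let $\mathsf P_x$ be the output law for input $x$.

**Lemma IV.2.** *Let $x\in L^2(\nu)$ be fixed, and let $\delta$ be a random function with $\mathbb E|\delta(t)|^4\le u^2$ for all $t\in[0,n)$. Then*
$$\mathbb E\,D(\mathsf P_x\|\mathsf P_{x+\delta})\le\frac{cu}K\Big(\int|x|^2d\nu+un\Big).$$

*Proof:* Fix $\delta$, and let $\mathsf Q$ be the output law when the noiseless signal is $x\cos\Theta+i(x+\delta)\sin\Theta$. Let $D_2\ge D$ be the Rényi divergence of order two. The Donsker–Varadhan inequality gives
$$D(\mathsf P_x\|\mathsf P_{x+\delta})\le2D_2(\mathsf P_x\|\mathsf Q)+D_2(\mathsf Q\|\mathsf P_{x+\delta}).$$
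We bound the first term. The second is treated identically with sine and cosine exchanged.

Reveal the path $\cos\Theta$. Given this path, the signs of $\sin\Theta$ on its excursion intervals are i.i.d. uniform, by the reflection symmetry of Brownian excursions [9, Ch. XII]. (The same symmetry underlies Wolff's cluster method [10].) Data processing gives
$$D_2(\mathsf P_x\|\mathsf Q)\le\log\mathbb E\exp\sum_ed_e,$$
where $d_e$ is the divergence between two equiprobable $\pm$ Gaussian mixtures on excursion $e$.

To bound $d_e$, consider standard real Gaussian noise and mixtures centered at $\pm\mathbf a$ and $\pm\mathbf b$. Put $\rho=\max\{\|\mathbf a\|,\|\mathbf b\|\}$. Revealing the sign gives $D_2\le\|\mathbf a-\mathbf b\|^2$. The density of the second mixture relative to noise is at least $e^{-\rho^2/2}$, so for $\rho\le1$,
$$D_2\le e^{1/2}\big(\cosh\|\mathbf a\|^2+\cosh\|\mathbf b\|^2-2\cosh\langle\mathbf a,\mathbf b\rangle\big)
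=e^{1/2}\sum_{j\ge1}\frac{\|\mathbf a^{\otimes2j}-\mathbf b^{\otimes2j}\|^2}{(2j)!}\le c\rho^2\|\mathbf a-\mathbf b\|^2.$$
Define $\eta(A)=\int_A|\delta|^2d\nu$ and $\xi(A)=\int_A(|x|^2+|\delta|^2)d\nu$. For a universal constant $c_1$ we have shown
$$d_e\le c_1\eta(e)\min\{1,\xi(e)\}.$$

Cover $[0,n)$ by cells of length $1/K$, setting $\nu=0$ beyond $n$. Each cell has $\nu$-mass at most $2/K$. Since $\sigma^2/K\ge1$, there is a universal $q<1$ that bounds the probability, given the past, that $\sin\Theta$ has no zero in a cell. Choose $\epsilon_0$ so that $e^{2c_1\epsilon_0}=q^{-1/2}$. We split $\sum_ed_e$ into three parts.

1. The portion of $\eta$ where $|\delta|^2>\epsilon_0K$ contributes at most $c_1\int|\delta|^4d\nu/(\epsilon_0K)$. What remains of $\eta$ has mass at most $2\epsilon_0$ per cell.

2. Excursions containing no full cell contribute at most $c_1\sum_A\eta(A)\xi(A)$, where $A$ ranges over unions of two adjacent cells.

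3. For each other excursion, its full cells form a run $I$ of $|I|$ consecutive cells, and these runs are disjoint. Let $I^+$ be $I$ together with its two neighbors. By $e^y\le1+ye^y$, the exponential of this excursion's contribution is at most $1+b_I$, where
$$b_I=c_1\eta(I^+)\xi(I^+)\,q^{-(|I|+2)/2}.$$

Expand the product of the factors $1+b_I$. Any specified family of disjoint runs is free of zeros with probability at most $\prod q^{|I|}$. The expectation of the product is therefore at most $\prod_I(1+b_Iq^{|I|})$, taken over all runs. Altogether,
$$D_2(\mathsf P_x\|\mathsf Q)\le\frac cK\int|\delta|^4d\nu+c\sum_{j\ge0}q^{j/2}\sum_{|A|=j+2}\eta(A)\xi(A),$$
where $A$ ranges over runs of $j+2$ cells.

Now average over $\delta$. We have
$$\mathbb E\,\eta(A)\xi(A)\le u\,\nu(A)\Big(\int_A|x|^2d\nu+u\,\nu(A)\Big),\qquad \nu(A)\le2(j+2)/K.$$
Each point lies in at most $j+2$ such runs, and $\sum_j(j+2)^2q^{j/2}<\infty$. The lemma follows. **Q.E.D.**

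*Proof of Theorem IV.1:* For achievability, take the $R_k$ i.i.d. uniform on $[\sqrt P/2,\sqrt P]$, and put $Q=1+P+\sigma^2$.

If $L\le Q$, use the $L$ samples of a symbol as slots, so that $d=0$. Otherwise use $M=\lfloor1/\tau\rfloor$ slots of length $\tau\in[1/(2Q),1/Q]$, a multiple of $1/L$ when $L$ is finite. In both cases $a\ge\frac12$, and (4) gives $\gamma_k\le c(1+P+K)/P$. By (5), the envelope carries at least
$$\tfrac12\log\frac{P^2}{1+P+K}-c$$
nats per symbol.

For the phases, use a rectangular window of length $\tau'=\min\{1,1/(\sigma\sqrt P)\}$, rounded up to a multiple of $1/L$. Since $|\arg z|\le\pi|z-1|$,
$$\varepsilon(r)\le\pi^2\Big(\sigma^2\tau'+\frac1{r^2\tau'}\Big)\le cv.$$
By (7), the phases carry at least $\frac12\log(1/v)-c$ nats per symbol. Both contributions are also nonnegative, which gives the lower bound.

For the converse, apply Lemma III.2 with $\omega=1$ in one of three ways:

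- Varying each $\Phi_k$ with the others fixed gives $J_k=2R_k^2$.
- For finite $L$, let $\chi$ rise linearly between the two samples adjacent to time $k$. This gives $J_k=L/\sigma^2$.
- If $\tau=1/(\sigma\sqrt P)$ lies in $[1/L,1]$, let $\chi$ rise linearly on $[k,k+\tau]$. This gives $J_k\le1/(\sigma^2\tau)+4R_k^2\tau$, whose average is at most $5\sqrt P/\sigma$.

If $\tau\notin[1/L,1]$, one of $P$ and $L/\sigma^2$ is already smaller than $\sqrt P/\sigma$. So in all cases some choice has average $J_k$ at most $c/v$. Jensen's inequality gives
$$\tfrac1nI(\Phi;Y|R)\le\tfrac12\log(1+1/v)+c.$$

If $K\le P$, then (9) gives $\frac1nI(R;Y)\le\frac12\log(1+2P)\le\frac12\log(1+4S)$.

If $K>P$, let $\hat R$ be $R$ plus i.i.d. real Gaussian noise of variance $u=K/(P+\sqrt K)$, and put $\hat X_k=\hat R_ke^{i\Phi_k}$. Then
$$I(R;Y)\le I(R;Y|\Phi)\le I(R;\hat R)+\mathbb E\,D(\mathsf P_X\|\mathsf P_{\hat X}).$$
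Since $u(P+u)\le K$, Lemma IV.2 bounds the last term by $cn$. Since $P/u\le1+4S$, the first is at most $\frac n2\log(2+4S)$. **Q.E.D.**

### A. Comparison with the Known Degrees of Freedom

Take $L=\lceil P^\alpha\rceil$ and $\sigma^2=P^\beta$. Theorem IV.1 gives, for all $\alpha\ge0$ and real $\beta$,
$$\lim_{P\to\infty}\frac{C_L}{\log P}=\tfrac12\big[\min\{1,\,2-\min\{\alpha,\beta\}\}\big]^++\tfrac12\big[\min\{1,\,\tfrac{1-\beta}2,\,\alpha-\beta\}\big]^+.$$
These are the generalized degrees of freedom studied in [5], where they were determined in part of the $(\alpha,\beta)$ plane. At $\beta=0$ we recover the known value $\min\{(1+\alpha)/2,\,3/4\}$.

## V. Recovering the Full Pre-Log with Band-Limited Inputs

**Theorem V.1.** *For all $P,\sigma>0$,*
$$\Big|C_{\rm BL}-\log\Big(1+\frac{P^2}{P+\sigma^2}\Big)\Big|\le c.$$

The formula for bandwidth $W$ follows by rescaling time.

*Proof:* For achievability, we place all information in the envelope. Let $m=n-1$. Identify the zero-mean real trigonometric polynomials $f$ of period $n$ and degree at most $m$ with $\mathbb R^{2m}$, through an orthonormal basis of $L^2[0,n]$.

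We first show that $\mathcal F=\{f:\|f\|_\infty\le2\}$ has volume at least $2^{-7m}$. By Bernstein's inequality, $f\in\mathcal F$ whenever $|f|\le1$ at $7m$ equally spaced points. For standard Gaussian coefficients, $f(t)$ has variance less than $2$, so each of these conditions has probability above $\frac12$. Šidák's inequality [11] states that such symmetric conditions on a centered Gaussian vector hold jointly with at least the product of their probabilities. The Gaussian density is at most one, and the claim follows.

Draw $f$ uniformly from $\mathcal F$. By the Fejér–Riesz theorem,
$$\frac P4(2+f)=|p|^2\quad\text{for some }p(t)=\sum_{k=0}^mp_ke^{i2\pi(k-m/2)t/n}.$$
Transmit $x=\phi p$, where $\phi(t)=\operatorname{sinc}((t-n/2)/n)$ and $\operatorname{sinc}y=\sin(\pi y)/(\pi y)$. This input has spectrum in $[-\frac12,\frac12]$ and energy at most $nP$. It satisfies $|x|\le\sqrt P$, and hence $|x'|\le\pi\sqrt P$. On $[0,n]$ we have $\phi\ge2/\pi$.

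Use slots of length $1/M$, where $M=\lceil1+P+\sigma^2\rceil$, so that $a\ge\frac12$. For any $t$ in a slot,
$$\big||G|^2-|x(t)|^2|g|^2\big|\le2\pi P/M\le2\pi.$$
By (3), the slot statistic has mean within $2\pi$ of $a|x(t)|^2$ and variance at most $4M^2$.

Let $T(t)$ be the step function formed by these statistics, and project $4T/(aP\phi^2)-2$ onto the basis to obtain an estimate $\hat f$. Given $f$, its bias has squared norm at most $cn/P^2$. Independence of the slots bounds the variance of each coefficient by $cM/P^2$. Thus $\mathbb E\|\hat f-f\|^2\le cnM/P^2$, and the Gaussian bound on entropy gives
$$I(X;Y)\ge h(f)-h(f-\hat f)\ge m\log(P^2/M)-cn.$$
Together with $C_{\rm BL}\ge0$, this proves the lower bound.

For the converse, let $U$ be $x$ observed without phase noise, in white noise of density $u$, on an interval of length $n+o(n)$. In the prolate spheroidal basis this is a set of parallel channels with gains in $(0,1)$. For each $\epsilon\in(0,1)$, only $n+o(n)$ of the gains exceed $\epsilon$ [12]. The other channels contribute at most $\epsilon nP/u$, so
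$$I(X;U)\le n\log(1+P/u)+o(n).\tag{11}$$
If $\sigma^2\le P$, reveal $\Theta$ and apply (11) with $u=1$.

If $\sigma^2>P$, take $u=\sigma^2/(P+\sigma)$ and the interval $[-\sqrt n,\,n+\sqrt n]$. Filter $U$ with a fixed Schwartz function whose Fourier transform equals one on $[-\frac12,\frac12]$, and call the result $\hat X=X+\delta$. On $[0,n]$, given $X$, the error $\delta$ is the sum of a Gaussian term of variance at most $cu$ and a truncation term. The latter tends to zero uniformly, by the Cauchy–Schwarz inequality and the rapid decay of the filter.

Hence $\mathbb E[|\delta(t)|^4\,|\,X]\le cu^2$ for large $n$. Since $u(P+u)\le\sigma^2$, Lemma IV.2 and (11) give
$$I(X;Y)\le I(X;U)+\mathbb E\,D(\mathsf P_X\|\mathsf P_{\hat X})\le n\log(1+P/u)+cn+o(n).$$
Finally, $P/u\le1+4P^2/(P+\sigma^2)$. **Q.E.D.**

### A. Comparison with the Wideband Rate of Recursive Training

The process $e^{i\Theta}$ has autocorrelation $e^{-\sigma^2|t|/2}$. For Rayleigh fading with this autocorrelation, the wideband rate found in [1] is
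$$R_0=P-\frac{\sigma^2}2\Big(\sqrt{1+4P/\sigma^2}-1\Big).$$
With $y=\sqrt{1+4P/\sigma^2}$, the ratio of $R_0$ to $P^2/(P+\sigma^2)$ is $(y^2+3)/(y+1)^2\in[\frac34,1]$. Up to a constant, $C_{\rm BL}$ is therefore Shannon's formula with the power replaced by $R_0$.

### B. An Intuitive Explanation of Theorem V.1

The intensity $|x|^2$ is unaffected by phase noise. For rectangular pulses it carries one real dimension per symbol. For band-limited inputs it occupies twice the bandwidth of $x$, and so carries two. This fact is known in direct detection, through minimum-phase signals [13] and the capacity comparison in [14], where the additive noise is band-limited. The constant-factor cost of a peak limit goes back to Shannon [15]. Theorem V.1 combines these ideas with short-slot detection in white noise and supplies the matching converse.

## VI. Concluding Remarks

With rectangular pulses, a receiver that decodes the envelope first and then treats each decoded symbol as a pilot loses nothing at high SNR. The remaining quarter of the pre-log is lost to the pulse shape, since band-limited inputs with the same number of dimensions attain pre-log one.

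We have not optimized the constants in Theorems IV.1 and V.1, and we have not determined the constant term in the high-SNR expansion of $C_{\rm BL}$.
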